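\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
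\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[An index bound for geodesic orbit spaces]{An index bound and a short proof of the classification of sub-Riemannian geodesic orbit manifolds with simple isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An, Yan, Zhang and Zhang classified the compact simply connected sub-Riemannian geodesic orbit manifolds with simple isotropy group. They deduced this from the Riemannian classification of Chen, Nikolayevsky and Nikonorov. We give a short direct proof that uses no earlier classification of geodesic orbit spaces. The key step is a trace estimate: if the index of the isotropy representation is at least that of the adjoint representation, then every geodesic orbit cometric comes from an invariant form on the whole Lie algebra. The few pairs of smaller index are settled by hand. The same argument reproves the Riemannian classification.
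\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and $H$ a compact subgroup. An invariant sub-Riemannian structure on $M=G/H$ is an invariant bracket-generating distribution $\mathcal D$ with an invariant metric $Q$. It is \emph{proper} if $\mathcal D\ne TM$. It is \emph{geodesic orbit} (GO) if every normal extremal in $T^*M$ is an orbit of a one-parameter subgroup of $G$.

Except in Section~\ref{s:two}, $M$ is compact and simply connected, $G$ acts almost effectively, and $H$ is connected and simple (in particular, nonabelian). Then $G$ is compact with finite fundamental group, hence semisimple.

Fix an invariant inner product $\ip\cdot\cdot$ on $\fg$ and put $\fm=\fh^\perp$. We write $\ominus$ for an orthogonal complement, and $P_VX$ or $X_V$ for the orthogonal projection of $X$ to $V$. A structure is encoded by its \emph{cometric}, the $\fh$-equivariant symmetric operator $A\ge0$ on $\fm$ with
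\[
\Delta:=\mathcal D_{eH}=A\fm,\qquad Q(Ap,Aq)=\ip p{Aq}.
\]
Bracket generation means that $\fh+\Delta$ generates $\fg$. Properness means that $A$ is singular. As usual, we disregard finite kernels of actions.

\begin{theorem}[{\cite[Theorem 1.2]{AYZZ}}]\label{t:main}
Every proper GO structure belongs to one of the following two families, and every structure listed is GO and bracket generating.
\begin{itemize}
\item[(A)] A structure from Table~\ref{tab}, possibly multiplied by a compact simply connected semisimple group with a bi-invariant Riemannian metric.
\item[(B)] Let $K$ be a compact simply connected semisimple group with a bi-invariant Riemannian metric $b$, and let $H\subset K$ be a connected simple subgroup that is not normal. Take the left-invariant structure $\Delta=\fh^{\perp_b}$, $Q=b|_\Delta$ on $K=(K\times H)/\operatorname{diag}H$. Its corank is $\dim H$.
\end{itemize}
\end{theorem}

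\begin{table}[ht]
\centering\small
\caption{Rows are numbered as in \cite{AYZZ,CNN}, and $\beta>0$. In row (10), $L_x$ and $R_x$ denote left and right multiplication on the octonions $\OO$.}\label{tab}
\begin{tabular}{@{}llp{2.9in}@{}}
\toprule
Row & $G/H$ & $A=\beta P_{\fg\ominus\fl}$, where $\fl$ is\\
\midrule
(1)--(3) & $\Spin(8+k)/\Spin(7)$, $k=1,2,3$ & $\so(8)$, containing $\fh$ by the spin representation\\
(4) & $E_6/\Spin(10)$ & $\so(10)\oplus\RR$\\
(5) & $\SU(n+k)/\SU(n)$, $1\le k<n$ & $\su(n)\oplus\RR\, i\operatorname{diag}(kI_n,-nI_k)$\\
($6_2$) & $\Spin(2n+1)/\SU(n)$, $n\ge4$ even & $\so(2n)$\\
(7) & $\Spin(2n)/\SU(n)$, $n\ge5$ odd & $\fu(n)$\\
(8) & $\Sp(n+1)/\Sp(n)$, $n\ge1$ & $\fsp(n)\oplus\fsp(1)$\\
(11) & $\Spin(9)/G_2$ & $\so(7)$\\
\midrule
Row & $G/H$ & $A$\\
\midrule
($6_1$) & $\Spin(2n+1)/\SU(n)$, $n\ge3$ odd & $\beta P_{\fg\ominus\so(2n)}+\frac\beta n P_{\fu(n)\ominus\su(n)}$\\[3pt]
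(9) & $\SU(2n+1)/\Sp(n)$, $n\ge2$ & $\beta P_{\fg\ominus\fu(2n)}+\beta_2P_{\su(2n)\ominus\fh}+\beta_3P_{\fu(2n)\ominus\su(2n)}$,\newline $\beta_2,\beta_3\ge0$, $\beta_2\beta_3=0$\\[3pt]
(10) & $\Spin(8)/G_2$ & $\beta P_{V_{a,b}}$, $V_{a,b}=\{aL_x+bR_x:x\in\operatorname{Im}\OO\}$,\newline $(a+b)(2a-b)(a-2b)\ne0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Previous work}
The proof in \cite{AYZZ} observes that $A$ is GO exactly when the Riemannian cometric $A+tI$ is GO. It then invokes the classification of Chen, Nikolayevsky and Nikonorov \cite{CNN} and finds the generating boundary points of each family. Most of the work thus lies in \cite{CNN}. That paper treats trivial, ``large'' and adjoint submodules of $\fm$ separately. It then studies the remaining ``tiny'' modules case by case, using the Hsiang--Hsiang table of representations with nondiscrete principal isotropy.

Recently Chen, Chen, Yan and Zhu \cite{CCYZ} classified the Riemannian GO metrics for simple $G$ and arbitrary $H$. They analyse the classical types separately and use inventories of embeddings in the exceptional algebras. Many of the underlying Riemannian examples are older; see for instance Tamaru \cite{Ta}.

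\subsection*{What is new}
For an element or operator $Z$ acting skew-symmetrically on $V$, put $|Z|_V^2=-\tr (Z|_V)^2$. Since $\fh$ is simple, the \emph{index}
\[
\ell=|Z|_\fm^2\big/|Z|_\fh^2\qquad(0\ne Z\in\fh)
\]
does not depend on $Z$. Call an equivariant symmetric operator $A$ on $\fm$, of any signature, a \emph{GO operator} if
\begin{equation}\label{GO}
\text{for every $p\in\fm$ there is $Z\in\fh$ with }[p,Ap]=[Z,p].
\end{equation}
For a cometric this is the GO property (Section~\ref{s:rules}). The new result is the following.

\begin{theorem}\label{t:index}
If $\ell\ge1$, then every GO operator has the form $P_\fm C|_\fm$, where $C\colon\fg\to\fg$ is a scalar on each simple ideal.
\end{theorem}

The constant $1$ is sharp, since row (5) has $\ell=k/n$. The proof takes about a page, does not depend on the type of $\fg$ or $\fh$, and never decomposes $\fm$ into irreducible modules. It replaces the module-by-module analysis of \cite{CNN}, and no table of principal isotropy groups is needed. Family (B) then follows by counting the negative squares of one quadratic form, which replaces the coefficient analysis of \cite[\S3.2]{AYZZ}. Family (A) comes from the short list of pairs with $\ell<1$. Since we find all GO operators on these pairs, we also reprove \cite[Theorem 2]{CNN}.

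Besides standard facts about symmetric spaces, spin modules and triality, we use two classical results. They are Kostant's theorem on naturally reductive metrics and the list of pairs with $\ell<1$, which is read off from Dynkin's tables. Both are stated where they are used, and neither concerns the GO condition.

\section{The geodesic equation}\label{s:rules}

We first recall why \eqref{GO} is the GO property (cf.\ \cite{To}). Regard $\lambda\in T^*_{eH}M$ as an element of $\fg^*$ vanishing on $\fh$, and let $\lambda^\sharp\in\Delta$ be $Q$-dual to $\lambda|_\Delta$. The moment map $T^*M\to\fg^*$ is equivariant and constant along normal extremals. Together with the projection to $M$, it embeds $T^*M$ in $M\times\fg^*$. So the Hamiltonian vector field agrees at $\lambda$ with the vector field of $X\in\fg$ if and only if
\begin{equation}\label{geo}
X\in\lambda^\sharp+\fh\quad\text{and}\quad\lambda([X,\fg])=0 .
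\end{equation}
By invariance, this says exactly that the extremal through $\lambda$ is $\exp(tX)\lambda$. Taking $\lambda=\ip p\cdot$ and $X=Ap+Z$ gives $[p,Ap+Z]=0$, which is \eqref{GO}.

The GO operators form a vector space containing $I$. Let $\fc\subset\fm$ be the centralizer of $\fh$ in $\fg$, put $\fn=\fh\oplus\fc$, and let $\fh_x$ be the centralizer of $x$ in $\fh$. In the next lemma, (a) and (b) can be found in \cite{Ni}, (d) is Gordon's criterion \cite{Go}, and (e) is standard.

\begin{lemma}\label{l:rules}
Let $A$ be a GO operator.
\begin{itemize}
\item[(a)] $A$ commutes with $\ad\fn$. Hence it is a scalar on each irreducible $\fn$-submodule of multiplicity one in $\fm$.
\item[(b)] If $\fh$-submodules $V,W$ lie in different eigenspaces of $A$, then $[V,W]\subset V+W$.
\item[(c)] Two noncommuting eigenvectors in a subalgebra $\fs\subset\fm$ have the same eigenvalue.
\end{itemize}
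Let $\fl$ be a subalgebra of $\fg$ containing $\fh$.
\begin{itemize}
\item[(d)] If $[x,y]\in[\fh_x,y]$ for all $x\in\fl\ominus\fh$ and $y\in\fl^\perp$, then $P_{\fl\ominus\fh}$ is a GO operator.
\item[(e)] If $\fl$ contains no nonzero ideal of $\fg$, then $\fl^\perp$ generates $\fg$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $w\in\fc$ we have $\ip{Ap}{[w,p]}=\ip{[p,Ap]}w=\ip{[Z,p]}w=0$. Polarize in $p$.

(b), (c) If $x,y$ are eigenvectors with different eigenvalues, then \eqref{GO} at $x+y$ gives $[x,y]\in[\fh,x+y]$. This proves (b). It also proves (c), because $[\fh,\fs]\perp\fs$.

(d) If $Z\in\fh_x$ and $[Z,y]=[y,x]$, then $[x+y,x]=[Z,x+y]$.

(e) The subalgebra generated by $\fl^\perp$ is normalized by $\fl$ and by $\fl^\perp$, so it is an ideal. Its orthogonal complement is an ideal contained in $\fl$.
\end{proof}

\section{Proof of Theorem \ref{t:index}}

Let a compact Lie algebra $\fk$ act on $V$ by skew-symmetric operators. Call $v\in V$ \emph{generic} if $\dim\fk v$ is maximal. Generic vectors are dense. We use the trace identity behind the criterion of Andreev, Vinberg and Elashvili \cite{AVE}:
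\begin{equation}\label{trace}
|Z|_V^2=|Z|_\fk^2-|Z|_{\fk_v}^2\qquad\text{if $v$ is generic and $Z$ lies in its stabilizer $\fk_v$.}
\end{equation}
To prove it, let $Y_1v,\dots,Y_rv$ be a basis of $\fk v$ and let $w\in V$. For $t\neq0$, the $r+1$ vectors $Y_j(v+tw)$ and $Zw=t^{-1}Z(v+tw)$ are dependent, by maximality of $r$. Letting $t\to0$ gives $Zw\in\fk v$. So $Z$ acts as zero on $V/\fk v$, while $\fk v\cong\fk/\fk_v$ as a $\fk_v$-module. This gives \eqref{trace}.

\begin{lemma}\label{l:tangent}
Let $\fk\subset\so(V)$ be a subalgebra with $|Z|_\fk\le|Z|_V$ for all $Z\in\fk$. If a linear operator $T$ commutes with $\fk$ and $Tv\in\fk v$ for all $v\in V$, then $T\in\fk$.
\end{lemma}

\begin{proof}
The operator $T$ is skew-symmetric, since $Tv\perp v$. Its orthogonal projection to $\fk$ for the trace form also commutes with $\fk$. Subtracting this projection, we may assume $T\perp\fk$. Take $v$ generic for the Lie algebra $\fk+\RR T$, and $Z\in\fk$ with $(T-Z)v=0$. Then \eqref{trace} for this algebra gives
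\[
|T|_V^2+|Z|_V^2=|T-Z|_V^2\le|T-Z|_{\fk+\RR T}^2=|Z|_\fk^2\le|Z|_V^2 .
\]
Hence $T=0$.
\end{proof}

Now let $\ell\ge1$, and let $A$ be a GO operator with eigenspaces $\fm_i$ and distinct eigenvalues $a_i$. We show first that $Z$ in \eqref{GO} can be chosen linear in $p$.

\medskip\noindent\emph{Step 1.}
Fix $i$ and put $U=\fm_i$, $V=\fm\ominus U$, $B=A-a_iI$. For $x\in U$ define an operator on $V$ by
\[
T_xy=[x,By]_V .
\]
It commutes with $\fh_x$. We claim that $T_xy\in[\fh_x,y]$ for all $y\in V$. (For eigenvectors $y$ this is known; see \cite[\S5]{Ni} or \cite[Lemma 2]{CNN}.) Apply \eqref{GO} to $B$ at $y\pm x$:
\[
[y,By]\pm[x,By]=[Z_\pm,y]\pm[Z_\pm,x].
\]
Here $[y,By]\in[\fh,y]\subset V$, by \eqref{GO} at $y$. The $U$-components give $[Z_+,x]=[x,By]_U=[Z_-,x]$, so $Z_+-Z_-\in\fh_x$. The $V$-components give $2T_xy=[Z_+-Z_-,y]$. This proves the claim.

\medskip\noindent\emph{Step 2.}
There is an equivariant linear map $Z_i\colon U\to\fh$ with
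\begin{equation}\label{Zi}
T_x=\ad Z_i(x)|_V,\qquad[Z_i(x),x]=0 .
\end{equation}
If $\fh$ acts trivially on $V$, then $T_x=0$ by Step 1 and we take $Z_i=0$. Otherwise $\fh$ acts faithfully on $V$, being simple. For generic $x\in U$ and $Z\in\fh_x$, the hypothesis $\ell\ge1$ and \eqref{trace} give
\[
|Z|_\fh^2\le|Z|_U^2+|Z|_V^2=|Z|_\fh^2-|Z|_{\fh_x}^2+|Z|_V^2 .
\]
So Lemma~\ref{l:tangent} applies to $\fh_x$ and $T_x$, and yields $Z_i(x)$ satisfying \eqref{Zi}. The map $x\mapsto T_x$ is linear and equivariant, and $\fh$ acts faithfully on $V$. By density, $Z_i$ therefore extends to an equivariant linear map satisfying \eqref{Zi} on all of $U$.

\medskip\noindent\emph{Step 3.}
For $p=\sum p_i$ with $p_i\in\fm_i$, put $Z(p)=\sum Z_i(p_i)$. By Lemma~\ref{l:rules}(b), $[p_i,p_j]\in\fm_i+\fm_j$ for $i\ne j$. Hence \eqref{Zi} gives
\[
[Z(p),p]=\sum_{i\ne j}(a_j-a_i)[p_i,p_j]_{\fm_j}=\sum_{i<j}(a_j-a_i)[p_i,p_j]=[p,Ap].
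\]
Thus the equivariant linear map $C_0=A+Z\colon\fm\to\fg$ satisfies $[p,C_0p]=0$.

\medskip\noindent\emph{Step 4.}
We use Kostant's theorem \cite[Theorem 4]{Ko}, in the following form. Suppose that $\fh$ contains no nonzero ideal of $\fg$. Let $\fp$ be an $\fh$-invariant complement to $\fh$, with an invariant inner product $(\cdot,\cdot)$ such that $(\pi[X,Y],Y)=0$ for $X,Y\in\fp$, where $\pi$ is the projection to $\fp$ along $\fh$. Then $(\cdot,\cdot)$ extends to a nondegenerate invariant symmetric form $b$ on the ideal $\fq=\fp+[\fp,\fp]$, with $b(\fp,\fq\cap\fh)=0$.

Adding a multiple of $I$ to $A$ does not affect the conclusion of Theorem~\ref{t:index}, so assume $A>0$. Take $\fp=C_0\fm$ and $(C_0p,C_0q)=\ip p{Aq}$. Then $(C_0p,\pi X)=\ip pX$ for all $X\in\fg$. Kostant's hypothesis holds, because $\ip p{[X,C_0p]}=\ip{[C_0p,p]}X=0$. We obtain
\[
b(C_0p,X)=\ip pX\qquad(p\in\fm,\ X\in\fq).
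\]
The simple ideals of $\fq$ are $b$-orthogonal, and on each of them $b=\gamma\ip\cdot\cdot$ for some $\gamma\ne0$. Let $C$ be $\gamma^{-1}$ on each such ideal and $0$ on $\fq^\perp$. Then $C_0=C|_\fm$, so $A=P_\fm C|_\fm$. \qed

\section{The case $\ell\ge1$: family (B)}

Let $A$ be the cometric of a proper GO structure with $\ell\ge1$. By Theorem~\ref{t:index}, $A=P_\fm C|_\fm$, so $\fh+\Delta=\fh+C\fm$.

This subspace generates $\fg$, and $C\fm$ is orthogonal to the ideal $\ker C$. Hence $\fh$ projects onto $\ker C$, and so $\fm\cap\ker C=0$. Therefore $C(\ker A)$ is a nonzero $\fh$-submodule of $\fh$, which must be $\fh$. Thus $\fh\subset C\fm$. Now $\fh$ is orthogonal to $\ker C$ and projects onto it, so $C$ is invertible.

Consider the nondegenerate invariant form $b=\ip{C^{-1}\cdot}\cdot$ on $\fg$. It satisfies
\begin{equation}\label{form}
\fh^{\perp_b}=C\fm=\fh+\Delta,\qquad b(Cp,Cq)=\ip p{Aq}\quad(p,q\in\fm).
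\end{equation}
So $\fh$ is $b$-isotropic, and $b$ induces the positive definite form $Q$ on $\fh^{\perp_b}/\fh\cong\Delta$. It follows that $b$ has exactly $\dim\fh$ negative squares.

Write $\fg=\fk\oplus\fg_-$, where $b$ is positive on the ideal $\fk$ and negative on the ideal $\fg_-$. Being isotropic, $\fh$ meets both ideals trivially. So it projects injectively to $\fk$ and isomorphically to $\fg_-$. In other words, $(\fg,\fh)\cong(\fk\oplus\fh,\operatorname{diag}\fh)$.

The compact connected subgroup $K$ with Lie algebra $\fk$ acts transitively on $M$ with finite stabilizer. As $M$ is simply connected, $M=K$. The second factor commutes with $K$, so it acts by right translations. By \eqref{form}, the horizontal subspace of $\fk$ is the $b$-orthogonal complement of the image of $\fh$, with metric $b$. This image is not an ideal, for otherwise the distribution would be integrable. So the structure belongs to (B).

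Conversely, take the data in (B). Lemma~\ref{l:rules}(e), applied to $\fh\subset\fk$ and $b$, gives bracket generation. Extend $b$ to $\fg=\fk\oplus\fh$ as $b\oplus(-b|_\fh)$, and write it as $\ip{C^{-1}\cdot}\cdot$. Then $C$ is a scalar on each simple ideal. The subalgebra $\operatorname{diag}\fh$ is isotropic, and its $b$-orthogonal space $C\fm$ is $\operatorname{diag}\fh\oplus\Delta$. Since $b(Cp,Cq)=\ip p{Cq}$, the cometric is $A=P_\fm C|_\fm$. As $[p,Cp]=0$, equation \eqref{GO} holds with $Z=Cp-Ap$.

\section{The case $\ell<1$: family (A)}

Now $|Z|_\fg^2<2|Z|_\fh^2$ for $0\ne Z\in\fh$. A simple ideal to which $\fh$ projects nontrivially contains a copy of the adjoint module, so it contributes at least $|Z|_\fh^2$. Hence $\fh$ lies in one simple ideal. It is a proper subalgebra of that ideal, because the action is almost effective.

The other simple ideals lie in $\fc$. By Lemma~\ref{l:rules}(a), a GO operator is a scalar on each of them. These scalars do not affect \eqref{GO}, and for a cometric, bracket generation requires them to be positive. This accounts for the optional factor in (A). So assume that $\fg$ is simple.

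Then $\ell+1=j\,h^\vee(\fg)/h^\vee(\fh)$, where the positive integer $j$ is the Dynkin index of the embedding and $h^\vee$ is the dual Coxeter number. Since $h^\vee(\fh)\le h^\vee(\fg)$, the condition $\ell<1$ says that $j=1$ and $h^\vee(\fg)<2h^\vee(\fh)$. Here
\[
h^\vee=n,\ n-2,\ n+1,\ 4,\ 9,\ 12,\ 18,\ 30\quad\text{for}\quad\su(n),\ \so(n)\ (n\ge5),\ \fsp(n),\ \fg_2,\ \ff_4,\ \fe_6,\ \fe_7,\ \fe_8 .
\]
The simple subalgebras with $j=1$ are known from Dynkin \cite{Dy}. Comparing these numbers gives the following complete list of pairs with $\ell<1$, up to automorphisms of $\fg$. It is tabulated in \cite[\S3]{Lo}.
\begin{itemize}
\item[I.] $(\so(n+k),\so(n))$, $n\ge5$, $1\le k\le n-3$; \ $(\fsp(n+k),\fsp(n))$, $1\le k\le n$;\\ $(\su(n+k),\su(n))$, $1\le k<n$; \ $(\so(8+k),\spin(7))$, $1\le k\le3$; \ $(\so(9),\fg_2)$.
\item[II.] $(\so(2n),\su(n))$, $n\ge5$; \ $(\fe_6,\so(10))$; \ $(\fe_7,\fe_6)$.
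\item[III.] $(\su(2n+1),\fsp(n))$, $n\ge2$.
\item[IV.] $(\so(2n+1),\su(n))$, $n\ge3$.
\item[V.] $(\so(8),\fg_2)$.
\item[VI.] $(\su(2n),\fsp(n))$, $n\ge2$; \ $(\so(7),\fg_2)$; \ $(\fg_2,\su(3))$; \ $(\ff_4,\so(9))$; \ $(\fe_6,\ff_4)$;\\ $(\fe_7,\so(12))$; \ $(\fe_8,\fe_7)$; \ $(\ff_4,\so(8))$; \ $(\ff_4,\so(7))$; \ $(\fe_6,\so(9))$.
\end{itemize}

We find all GO operators on these pairs. The letters (a)--(e) refer to Lemma~\ref{l:rules}. Scalar operators give no proper structure. In I--IV the other GO operators will have the form $\sum\beta_iP_{\fm_i}$, where $\fm=\bigoplus\fm_i$ is an orthogonal decomposition and $\fg\ominus\fm_1$ is a proper subalgebra. By (e), such an operator $A\ge0$ is bracket generating if and only if $\beta_1>0$. It is then proper if and only if some other $\beta_i$ vanishes.

\subsection*{I. Block embeddings}
Here $\fg$ consists of matrices of size $d+k$, and $\fh$ lies in the upper $d\times d$ block. Write $\fm=\fp\oplus\fc'\oplus W$, where $\fp$ is the off-diagonal block and $\fc'$ is the lower block $\so(k)$, $\fsp(k)$ or $\su(k)$. In the first two families $W=0$. In the third, $W$ is the centre of $\fs(\fu(n)\oplus\fu(k))$. In the last two, $W=\so(d)\ominus\fh\cong\RR^7$. By (a), $A$ is a scalar on $\fp$, on $W$ and on each minimal ideal of $\fc'$.

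Let $k\ge2$. The real skew-symmetric matrices on the last $k+1$ coordinates form a subalgebra $\fs\subset\fm$. Each minimal ideal of $\fc'$ contains a nonzero element of $\fs$, and this element does not centralize $\fs\cap\fp=\RR^k$. By (c), $A$ is a scalar on $\fm_1:=\fp\oplus\fc'$. The same holds for $k=1$, where $\fc'=0$, except for $(\fsp(n+1),\fsp(n))$. For that pair put $\fm_1=\fp$ and $W=\fsp(1)$ instead. In all cases $A\in\RR I+\RR P_W$.

We check by (d) that $P_W$ is GO. Let $0\ne x\in W$. If $W=\fsp(1)$, then $\fh_x=\fsp(n)$, and $\Sp(n)$ is transitive on spheres in $\fp=\HH^n$. Otherwise $\fh_x=\su(r)$, where $r=n,4,3$ for $\fh=\su(n),\spin(7),\fg_2$ respectively. In each case $k<r$. The columns of a matrix $y\in\fp$ lie in $\CC^r$, or in $\CC^3\oplus\RR$ for $\fg_2$. Since $x$ commutes with $\fh_x$, it acts on each column by one and the same imaginary scalar on $\CC^r$, and by $0$ on $\RR$. The $k$ columns span a proper complex subspace of $\CC^r$, and an imaginary scalar on a proper subspace extends to an element of $\su(r)$. So $[x,y]\in[\fh_x,y]$. Both $x$ and $\fh_x$ commute with $\fc'$, so (d) applies.

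This gives rows (1)--(3), (5), (8) and (11).

\subsection*{II. Hermitian symmetric pairs}
Here $\fc=\RR z$, and $\ad z$ is the complex structure on the irreducible $\fn$-module $\fm_1=\fn^\perp$. By (a), $A\in\RR I+\RR P_\fc$.

We use the following standard facts \cite{KW}. A maximal system of strongly orthogonal noncompact roots gives commuting subalgebras $\fs_j=\RR z_j\oplus\fp_j\cong\su(2)$, with $z_j\in\fn$, $\fp_j\subset\fm_1$ and $\ad z_j=\ad z$ on $\fs_j$. Every vector of $\fm_1$ is conjugate under $\exp\fn$ to a vector of $\bigoplus\fp_j$. The element $z'=z-\sum z_j$ vanishes exactly in tube type. Among our pairs, this means $\fg=\fe_7$, or $\fg=\so(2n)$ with $n$ even.

If $z'=0$, a diagonal $\su(2)$ in $\bigoplus\fs_j$ contains $z$ and lies in $\fm$. Then $A$ is a scalar by (c). If $z'\ne0$, note that $z'$ commutes with every $\fs_j$ and so is orthogonal to it. Hence $\ip{z'}z=\ip{z'}{z'}\ne0$, and $z-tz'\in\fh$ for some $t$. This element acts as $z$ on $\bigoplus\fp_j$. Conjugating by $\exp\fn$ gives $[z,y]\in[\fh,y]$ for all $y\in\fm_1$, so $P_\fc$ is GO by (d). This gives rows (4) and (7).

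\subsection*{III. The pair $(\su(2n+1),\fsp(n))$}
By (a), $A=\sum\beta_iP_{\fm_i}$ with $\fm_1=\fg\ominus\fu(2n)=\CC^{2n}$, $\fm_2=\su(2n)\ominus\fh$ and $\fm_3=\fc$. We show that every such operator is GO. Subtracting $\beta_1I$, assume $\beta_1=0$.

Let $p=y+x$ with $y\in\fm_1$ and $x\in\fm_2+\fm_3$. The elements of $\fm_2$ are $i$ times quaternionic Hermitian matrices. So after conjugation by $\Sp(n)$, both $x$ and $Ax$ act by imaginary scalars on each summand of $\CC^{2n}=\CC^2\oplus\dots\oplus\CC^2$. They commute with each other and with $\fsp(1)^n$. Since $\Sp(1)$ is transitive on spheres in $\CC^2$, some $Z\in\fsp(1)^n$ satisfies $[Z,y]=[y,Ax]$. Then $[Z,p]=[p,Ap]$. This gives row (9).

\subsection*{IV. The pair $(\so(2n+1),\su(n))$}
By (a), $A=\sum\beta_iP_{\fm_i}$. Here $\fm_1=\fg\ominus\so(2n)=\CC^n$, the space $\fm_2$ consists of the antilinear skew-symmetric maps of $\CC^n$, and $\fm_3=\RR J$ with $J=iI$. Put $s=\beta_2-\beta_1$. For $p=v+Y+\tau J\in\fm_1\oplus\fm_2\oplus\fm_3$ and $Z\in\fh$ we have
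\[
(A-\beta_1I)p+Z=s(Y+\tau J)+S,\qquad S:=Z+(\beta_3-\beta_2)\tau J .
\]
So \eqref{GO} asks for $S\in\fu(n)$ with
\begin{equation}\label{six}
[S,Y]=0,\qquad Sv=-s(Y+\tau J)v,\qquad\tr_\CC S=in(\beta_3-\beta_2)\tau .
\end{equation}

Let $\varepsilon\in\{0,1\}$ be the parity of $n$. By the normal form of $Y$, the space $\CC^n$ is an orthogonal sum of complex planes, on each of which $Y$ is a multiple of a quaternionic structure, and a subspace $L\subset\ker Y$ of complex dimension $\varepsilon$. On each plane, $\SU(2)$ commutes with $Y$ and is transitive on spheres. So the first two equations of \eqref{six} have a traceless solution there. On $L$ they are solved by $S=-is\tau$. This gives a solution of the first two equations with trace $-i\varepsilon s\tau$.

For generic $Y$ and $v$, every solution has this trace. Indeed, $S$ preserves $L=\ker Y$, and the second equation determines $S|_L$. On $L^\perp$ it commutes with an invertible antilinear map, so its trace there is real, hence zero. Thus $A$ is GO if and only if
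\[
n(\beta_3-\beta_2)=\varepsilon(\beta_1-\beta_2).
\]
The singular solutions $A\ge0$ with $\beta_1>0$ have coefficients $(\beta,0,\varepsilon\beta/n)$. These are rows ($6_1$) and ($6_2$).

\subsection*{V. The pair $(\so(8),\fg_2)$}
Here $\fh=\operatorname{Der}\OO$ and $\fm=L_{\operatorname{Im}\OO}\oplus R_{\operatorname{Im}\OO}\cong\RR^7\otimes\RR^2$. The equivariant symmetric operators on $\fm$ correspond to the symmetric operators on $\RR^2$, and the irreducible submodules are the $V_{a,b}$. The stabilizer of $1\in\OO$ is $\so(7)=\fh\oplus V_{1,-1}$. The projection onto $V_{1,-1}$ is GO by the last argument of I, with $r=3$ and $k=1$.

By triality \cite[Ch.~3]{SV}, the relation $D(yz)=D'(y)z+yD''(z)$ defines two automorphisms $D\mapsto D'$ and $D\mapsto D''$ of $\so(8)$, which fix $\fh$. The alternative laws give the triples
\[
(D,D',D'')=(L_x,\ L_x+R_x,\ -L_x)\quad\text{and}\quad(R_x,\ -R_x,\ L_x+R_x).
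\]
So these automorphisms carry $V_{1,-1}$ to $V_{1,2}$ and $V_{2,1}$. The projections onto three distinct lines span the symmetric operators on $\RR^2$. Hence every equivariant symmetric operator is GO.

The nonzero singular operators $A\ge0$ are the $\beta P_{V_{a,b}}$. Such an operator fails to generate exactly when $\fh\oplus V_{a,b}$ is a subalgebra. Every equivariant map $\Lambda^2\RR^7\to\RR^7$ is a multiple of the cross product, so
\[
[aL_x+bR_x,\,aL_y+bR_y]_\fm=q_1L_{x\times y}+q_2R_{x\times y}
\]
for some quadratic forms $q_1,q_2$ in $(a,b)$. The subalgebras correspond to the zeros of the cubic $aq_2-bq_1$. This cubic is nonzero, because $\so(7)^\perp$ generates $\fg$ by (e). So its only zeros are the three already found, namely $[1:-1]$, $[1:2]$ and $[2:1]$. This gives row (10).

\subsection*{VI. The remaining pairs}
We show that $A$ is a scalar. For the first five entries, $\fm$ is irreducible.

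For $(\fe_7,\so(12))$ and $(\fe_8,\fe_7)$, the centralizer $\fc$ is a root subalgebra $\su(2)$, and $(\fg,\fn)$ is an irreducible symmetric pair. So $A$ is a scalar on $\fc$ and on $\fn^\perp$. Embed $\fc$ in a root subalgebra $\su(3)=\fu(2)\oplus\CC^2$. The $\fc$-module $\CC^2$ does not occur in $\fn$, so it lies in $\fn^\perp$. Apply (c) to $\so(3)\subset\fc\oplus\CC^2$.

For $(\ff_4,\so(8))$, the space $\fm$ is the sum of the three inequivalent $8$-dimensional modules, and the bracket of any two of them is the third. Apply (b).

For $(\ff_4,\so(7))$ and $(\fe_6,\so(9))$, use the symmetric decomposition $\fg=\fl\oplus\fp$, where $(\fl,\fp)$ is $(\so(9),\RR^{16})$ or $(\so(10)\oplus\RR,\CC^{16})$ respectively. Then $\fl=\fh\oplus\fc\oplus V$, with $\fc=\RR$ and $V=\RR^7\otimes\RR^2$ or $\RR^9$. The $\fn$-modules $\fc,V,\fp$ are irreducible and inequivalent, so $A$ is a scalar on each. Under $\fh$, the module $\fp$ is a sum of two real spin modules; let $W$ be one of them. It is not preserved by $\fc$, because $\fp$ is $\fn$-irreducible. It is not preserved by $V$, because $V$ generates $\so(9)$ or $\so(10)$, which acts irreducibly on $\fp$ over $\RR$. Since $[\fl,W]\subset\fp$, (b) shows that $\fc$ and $V$ have the same eigenvalue as $\fp$.

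\medskip
Cases I--VI give exactly the rows of Table~\ref{tab}, and each row has been shown to be GO and bracket generating. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Two-step generation}\label{s:two}

The other result announced in \cite{AYZZ}, its Theorem 1.1, says that every GO structure satisfies $\mathcal D+[\mathcal D,\mathcal D]=TM$. Here $G$ is any connected Lie group and $H$ is compact. We did not use this result. For completeness we include a proof, which is a condensed form of the one in \cite{AYZZ}. The derivation of \eqref{geo} is valid in this generality, with $\Delta$ taken inside any $H$-invariant complement to $\fh$.

Put $E=\fh\oplus\Delta$ and $F=E+[E,E]$, and write $F=E\oplus V$ with $V$ invariant under $H$. Let $x\in\Delta$ and $v\in V$. Suppose that $\lambda\in\fg^*$ vanishes on $\fh\oplus V$ and equals $Q(x,\cdot)$ on $\Delta$. Then \eqref{geo} gives $\lambda([x,v])=0$, because $[\fh,v]\subset V$. These $\lambda$ form a coset of the annihilator of $F$, so $[x,v]\in F$. Thus $[E,F]\subset F$. Since $E$ generates $\fg$, we get $F=\fg$. As in \cite{AYZZ}, the Goh condition \cite[Corollary 12.14]{ABB} then excludes strictly abnormal minimizers.

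\end{document}
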